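\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[shortlabels]{enumitem}
\setlist{itemsep=0pt,topsep=2pt}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\N}{\mathbb{N}}
\newcommand{\CU}{\mathcal{U}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\blue}{\mathrm{blue}}
\DeclareMathOperator{\Rd}{\overline{Rd}}
\DeclareMathOperator{\ud}{\overline{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}

\title{Short proofs for dense monochromatic infinite subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 1993, Erd\H{o}s and Galvin studied how dense a monochromatic infinite path one can find in a $2$-coloring of $K_\N$. Corsten, DeBiasio and McKenney later treated general countable graphs. They found dense monochromatic copies of one-way $k$-locally finite graphs, of graphs with finite ruling number and of all infinite forests, and they determined which forests always have a monochromatic copy missing only finitely many vertices.

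We give short, self-contained proofs of these theorems. Their three bounds for one-way $k$-locally finite graphs come from one chain of sets, and their results on forests are obtained without transfinite recursion, the Star--Comb lemma or the sunflower lemma. As a by-product, we replace their two-color bound $1/(2k-2)$ by the optimal value $1/\max\{k,2k-4\}$.
\end{abstract}

\section{Introduction}

By Ramsey's theorem \cite{Ramsey}, every coloring of the edges of $K_\N$ with finitely many colors contains an infinite monochromatic clique, and so a monochromatic copy of every countable graph $G$. To measure the size of such a copy we use the \emph{upper density} of its vertex set, where
\[
\ud(A)=\limsup_{n\to\infty}\frac{|A\cap\{1,\dots,n\}|}{n}.
\]
The \emph{lower density} is the corresponding $\liminf$. Let $\Rd_r(G)$ be the supremum of those $\delta$ for which every $r$-coloring of $K_\N$ has a monochromatic copy of $G$ of upper density at least $\delta$, and write $\Rd=\Rd_2$.

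The first graph to be studied was the one-way infinite path $P_\infty$. A partition theorem of Rado \cite{Rado} gives $\Rd_r(P_\infty)\ge 1/r$. Erd\H{o}s and Galvin \cite{EG} placed $\Rd(P_\infty)$ between $2/3$ and $8/9$, and Corsten, DeBiasio, Lamaison and Lang \cite{CDLL} showed that it equals $(12+\sqrt8)/17$. Following \cite{DM}, general graphs were taken up by Lamaison \cite{Lam} and by Corsten, DeBiasio and McKenney \cite{CDM}. The latter paper lists four main results, stated below as Theorems \ref{thm:lf}, \ref{thm:ruling}, \ref{thm:half} and~\ref{thm:cofinite}. We prove all four in full, with shorter arguments for the three whose original proofs are long.

\subsection{Graphs with positive Ramsey upper density}

An infinite graph is \emph{one-way $k$-locally finite} if its vertices can be split into independent sets $V_1,\dots,V_k$, with $V_1$ infinite, so that each vertex of $V_j$ has finitely many neighbors in $V_1\cup\dots\cup V_{j-1}$. Every infinite, locally finite, $k$-colorable graph is an example.

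\begin{theorem}[\cite{CDM}]\label{thm:lf}
Let $k,r\ge2$, let $q=(k-2)r+1$, and let $G$ be one-way $k$-locally finite. Every $r$-coloring of $K_\N$ contains a monochromatic copy of $G$ of upper density at least
\[
\Big(\sum_{j=0}^{q}(r-1)^j\Big)^{-1}\ge r^{-q}.
\]
In particular, $\Rd_r(G)\ge 1/r$ if $k=2$, and $\Rd(G)\ge 1/(2k-2)$ for every $k\geq 2$.
\end{theorem}

The cases $k=2$, $r=2$ and $k,r\ge3$ are proved separately in \cite{CDM}. For two colors and locally finite $G$, see also \cite{Lam}. It is asked in \cite{CDM} whether the bounds can be improved. For two colors, one more paragraph added to our proof gives the best constant, which we have not found in the literature.

\begin{theorem}\label{thm:sharp}
For every $k\ge2$, the minimum of $\Rd(G)$ over all one-way $k$-locally finite graphs $G$ is $1/\max\{k,2k-4\}$.
\end{theorem}

\subsection{Ramsey-dense graphs}

A finite set of vertices in an infinite graph is \emph{ruling} if all but finitely many vertices have a neighbor in it. The \emph{ruling number} is the supremum of the sizes of families of pairwise disjoint ruling sets.

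\begin{theorem}[\cite{CDM}]\label{thm:ruling}
If an infinite graph $G$ has finite ruling number, then every finite coloring of $K_\N$ contains a monochromatic copy of $G$ of positive upper density.
\end{theorem}

\subsection{Trees}

The next theorem is the infinite counterpart of the Burr--Erd\H{o}s conjecture on the Ramsey numbers of trees. Its constant cannot be raised (Example~\ref{ex:half}).

\begin{theorem}[\cite{CDM}]\label{thm:half}
For every infinite forest $T$, every $2$-coloring of $K_\N$ contains a monochromatic copy of $T$ of upper density at least $1/2$.
\end{theorem}

A graph is \emph{Ramsey-cofinite} if every $2$-coloring of $K_\N$ contains a monochromatic copy of it with cofinite vertex set. It is \emph{Ramsey-lower-dense} if there is always a monochromatic copy of positive lower density. A graph is \emph{strongly contracting} if, for some $m$, it has arbitrarily large independent sets $A$ with $|N(A)|\le m$. Otherwise it is \emph{weakly expanding}. Finally, a forest belongs to $\CT^*$ if it has a vertex $t$ such that
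\begin{itemize}
\item infinitely many neighbors of $t$ are leaves, and infinitely many are not;
\item the degrees of the vertices other than $t$ are bounded by some $d\in\N$; and
\item only finitely many vertices are not within distance two of $t$.
\end{itemize}

\begin{theorem}[\cite{CDM}]\label{thm:cofinite}
Let $T$ be a forest.
\begin{enumerate}[(i)]
\item If $T$ is strongly contracting, has no finite dominating set, and is not in $\CT^*$, then $T$ is Ramsey-cofinite.
\item In every other case, $T$ is not Ramsey-lower-dense.
\end{enumerate}
\end{theorem}

\subsection{Overview}

We use three outside facts: the infinite Ramsey theorem quoted above, the extension of filters to ultrafilters, and K\"onig's lemma \cite{Konig} that an infinite, connected, locally finite graph contains a ray. The simplifications are as follows.

\begin{itemize}
\item \emph{Theorem~\ref{thm:lf}} (Sections \ref{sec:embed} and \ref{sec:chromatic}). The ultrafilter partition, its iteration and the idea of a greedy embedding go back to Elekes, D.~Soukup, L.~Soukup and Szentmikl\'ossy \cite{ESSS}, who treated powers of paths. The proof in \cite{CDM} builds a tree of ultrafilters and uses two embedding results. We follow a single chain of nested sets, for all $k$ and $r$ at once. Because the sets are nested, one embedding lemma suffices.

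\item \emph{Theorem~\ref{thm:half}} (Section~\ref{sec:half}). The original proof uses two transfinite recursions and an embedding theorem for infinitely connected graphs. We just take, in each color, the largest set on which all degrees are infinite.

\item \emph{Theorem~\ref{thm:cofinite}(i)} (Section~\ref{sec:cofinite}). We keep the case division of \cite{CDM}, including the sets $B'$ and $R'$ and the good paths. A short lemma on stars replaces both the sunflower argument and the most involved of the embedding procedures there. Sorting trees by whether they have a ray, rather than by radius, removes the Star--Comb lemma.

\item \emph{Theorem~\ref{thm:cofinite}(ii)} (Section~\ref{sec:lower}). We use three colorings of the kinds found in \cite{CDM}, the first of which originates in \cite{EG}. Writing the third as the sum of the other two modulo $2$ lets one estimate serve for all of them.
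\end{itemize}

The proof of Theorem~\ref{thm:ruling} in \cite{CDM} is already brief, and Section~\ref{sec:ruling} gives essentially that argument for completeness. Theorem~\ref{thm:sharp} is proved in Section~\ref{sec:end} and is not used elsewhere. We do not revisit the other results of \cite{CDM}, such as those on bipartite host graphs and on coideals.

\subsection{Notation}

All graphs are countable, and copies need not be induced. ``Almost all'' means all but finitely many. A copy \emph{covers} a set $W$ if its vertex set contains $W$. We write $N_c(v)$ for the set of vertices joined to $v$ in color $c$, and call them the \emph{$c$-neighbors} of $v$. A \emph{ray} is a one-way infinite path. The \emph{leaves of} a vertex are its neighbors of degree one. An infinite graph is \emph{infinitely connected} if no finite set of vertices disconnects it. We freely use $\ud(A\cup B)\le\ud(A)+\ud(B)$.

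\section{Examples}

\subsection{Upper density}

\begin{example}[\cite{CDM}]\label{ex:half}
If every vertex of a tree $T$ has infinite degree, then $\Rd(T)\le1/2$.
\end{example}

\begin{proof}
For $x<y$, color $xy$ by the parity of $x$. A vertex has infinite degree only in the color given by its own parity, so all vertices of a monochromatic copy of $T$ have the same parity.
\end{proof}

\subsection{Lower density}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:cofinite}(ii)]
In each of the three cases we define a function $g$.
\begin{enumerate}[(1)]
\item If $T$ is weakly expanding, let $g(m)$ bound the size of independent sets $A$ with $|N(A)|\le m$.
\item If $T$ has a finite dominating set $D$, let $g(m)=0$.
\item If $T\in\CT^*$, with $t$ and $d$ as in the definition, let $g(m)=dm$.
\end{enumerate}
Put $m_1=1$, $m_{n+1}=n(m_n+g(m_n))+1$ and $I_n=[m_n,m_{n+1})$. Choose $a,b:\N\to\mathbb Z_2$, constant on each $I_n$, so that the pair $(a,b)$ takes each of its four values on infinitely many of these intervals. For $x<y$, give $xy$ the color
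\[
a(x)\ \text{ in case (1)},\qquad b(y)\ \text{ in case (2)},\qquad a(x)+b(y)\ \text{ in case (3)}.
\]
Identify $T$ with a copy of color $c$. It suffices to show that $|V(T)\cap I_n|\le g(m_n)$ for infinitely many $n$, since for each such $n$ at most a $1/n$ fraction of $[1,m_{n+1})$ lies in $T$.

(1) Take $I_n$ on which $a\ne c$. Every edge of color $c$ meeting $I_n$ has its other end below $m_n$. So $V(T)\cap I_n$ is independent in $T$ and has fewer than $m_n$ neighbors.

(2) Take $I_n$ above $D$ on which $b\ne c$. No edge of color $c$ joins $I_n$ to $D$, so $T$ misses $I_n$.

(3) Let $\beta=c+a(t)$, so that every neighbor $y>t$ of $t$ has $b(y)=\beta$. Take $I_n$ on which $b\neq\beta$ and $a\neq c+\beta$, lying above $t$ and above all vertices of $T$ not within distance two of $t$. Then $I_n$ contains no neighbor of $t$, so each $x\in V(T)\cap I_n$ is adjacent to some neighbor $y\notin I_n$ of $t$. If $y>x$, then $xy$ has color $a(x)+\beta\ne c$, which is impossible. Hence $y<m_n$, and there are at most $dm_n$ such vertices $x$.
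\end{proof}

\section{Ultrafilters and embedding}\label{sec:embed}

Fix an $r$-coloring of $K_\N$. Write $X\to_c Y$ if every finite subset of $X$ has infinitely many common $c$-neighbors in $Y$. This remains true when $X$ is replaced by a subset.

Every infinite subset of $\N$ belongs to some non-principal ultrafilter $\CU$. The sets $A_c=\{v:N_c(v)\in\CU\}$, one for each color $c$, partition $\N$. We call them the \emph{classes} of $\CU$. Finite intersections of members of $\CU$ are infinite, so
\begin{equation}\label{eq:arrow}
A_c\to_c Y\qquad\text{for every color $c$ and every }Y\in\CU.
\end{equation}
Exactly one class belongs to $\CU$, and we call it the \emph{main class}.

\begin{lemma}\label{lem:greedy}
Let $G$ be one-way $k$-locally finite, and let $U_1\subseteq\dots\subseteq U_k$ be infinite sets with $U_i\to_cU_{i+1}$ for all $i<k$. Then some copy of $G$ of color $c$ covers $U_1$. In particular, every main class is covered by a monochromatic copy of $G$.
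\end{lemma}

\begin{proof}
Call the neighbors of $v\in V_i$ in $V_1\cup\dots\cup V_{i-1}$ its \emph{predecessors}. Each vertex has finitely many iterated predecessors, so we can list $V(G)$ in a sequence in which every vertex follows its predecessors. Go through the list, sending $v\in V_i$ to the least unused vertex of $U_i$ joined in color $c$ to the images of the predecessors of $v$. Such a vertex exists because these finitely many images lie in $U_{i-1}$. Each of the infinitely many vertices of $V_1$ has no predecessors and so takes the least unused vertex of $U_1$. Thus $U_1$ is covered.

For the last statement, take every $U_i$ to be the main class and apply \eqref{eq:arrow}.
\end{proof}

\section{Graphs of bounded chromatic number}\label{sec:chromatic}

\begin{proof}[Proof of Theorem~\ref{thm:lf}]
We define sets $\N=W_0\supseteq W_1\supseteq\dots\supseteq W_q$ and $Z_0,\dots,Z_{q-1}$. If $W_j$ is finite, put $Z_j=W_{j+1}=\emptyset$. Otherwise take a non-principal ultrafilter $\CU_j$ containing $W_j$, and let $Z_j$ be its main class. Intersect the other $r-1$ classes with $W_j$, and let $W_{j+1}$ be an intersection of largest upper density. By \eqref{eq:arrow}, $W_{j+1}\to_{c_j}W_j$ for some color $c_j$. In both cases
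\[
\ud(W_j)\le\ud(Z_j)+(r-1)\ud(W_{j+1}).
\]
Setting $Z_q=W_q$ and combining these inequalities, we get $1\le\sum_{j=0}^q(r-1)^j\ud(Z_j)$. So some $Z_j$ has the required upper density, and it remains to cover that set.

If $j<q$, then $Z_j$ is a main class and Lemma~\ref{lem:greedy} applies. If $j=q$, then all the sets $W_i$ are infinite. As $q>(k-2)r$, there are indices $q>j_1>\dots>j_{k-1}$ with $c_{j_1}=\dots=c_{j_{k-1}}$. In the chain
\[
W_q\subseteq W_{j_1}\subseteq\dots\subseteq W_{j_{k-1}},
\]
the set preceding $W_{j_i}$ is contained in $W_{j_i+1}$. So Lemma~\ref{lem:greedy} applies to this chain and covers $W_q$.
\end{proof}

\section{Graphs of bounded ruling number}\label{sec:ruling}

\begin{proof}[Proof of Theorem~\ref{thm:ruling}]
Let $S$ be the union of a largest family of disjoint ruling sets. Then $S$ is finite and $G-S$ has no finite dominating set. So we can list $G-S$ by alternately appending the first unlisted vertex (in a fixed enumeration) and an unlisted vertex with no listed neighbor.

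Extend the filter of complements of sets of density zero to an ultrafilter $\CU$. All members of $\CU$ have positive upper density. Let $A_c$ be the main class. By \eqref{eq:arrow} we can map $S$ onto a clique of color $c$ in $A_c$. The set $U$ of common $c$-neighbors of this clique in $A_c$ belongs to $\CU$, so $U\to_cU$. Send each vertex of the list in turn to the least unused vertex of $U$ joined in color $c$ to the images of its earlier neighbors. Infinitely many vertices have no earlier neighbor, so the resulting copy of $G$ covers $U$.
\end{proof}

\section{Trees}

\subsection{General embedding results}

Let $T$ be an infinite tree and let $H$ be a graph in which every vertex has infinite degree. A \emph{partial copy} is an embedding of a finite non-empty subtree of $T$ into $H$. Vertices of $T$ outside its domain are \emph{free}, and vertices of $H$ outside its range are \emph{unused}. Since $T$ is a tree, when we extend a partial copy along a path of free vertices, only the edges of that path need checking.

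We can always \emph{grow} a partial copy to reach a given vertex of $T$: follow the path to that vertex, mapping each new vertex to an unused neighbor of the previous image. To \emph{absorb} a vertex $u$ of $H$ is to extend the partial copy so that it uses $u$. Suppose that each vertex of a set $W$ can be absorbed at any stage. Then alternately growing to the first free vertex of $T$ and absorbing the first unused vertex of $W$ produces a copy of $T$ covering $W$. So we only ever need to say how to start and how to absorb.

A vertex $t$ of $T$ \emph{has legs of length $\ell$} if infinitely many paths of length $\ell$ start at $t$ and are otherwise disjoint. A vertex $u$ of $H$ is \emph{$\ell$-linked} to $v$ if it is adjacent to $v$, or is joined to $v$ by infinitely many internally disjoint paths of length at most $\ell$.

\begin{lemma}\label{lem:absorb}
Let $T$ and $H$ be as above.
\begin{enumerate}[(i)]
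\item If $T$ has a ray and $H$ is infinitely connected, then $H$ contains a spanning copy of $T$.
\item If some vertex $t$ has legs of length $\ell$, then for each $v\in V(H)$ some copy of $T$ covers all vertices that are $\ell$-linked to $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Start by embedding the first vertex of the ray. At each stage the embedded part of the ray is an initial segment. To absorb $u$, join the image of the last vertex of this segment to $u$ through unused vertices, and continue the ray along that path.

(ii) Start by mapping $t$ to $v$. To absorb $u$, join $v$ to $u$ by a path of length at most $\ell$ through unused vertices. Map onto it an initial segment of a leg that is free apart from $t$.
\end{proof}

The second lemma covers a set by finite stars.

\begin{lemma}\label{lem:stars}
Let $X,Y\subseteq\N$ be disjoint sets of vertices in a graph. Suppose that $X$ is infinite and each $x\in X$ is adjacent to almost all of $Y$. Then there are disjoint finite sets $Y_x\subseteq N(x)\cap Y$, for $x\in X$, whose union contains almost all of $Y$.
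\end{lemma}

\begin{proof}
Assign each $y\in Y$ to its largest neighbor in $X$ below $y$, if it has one. For each $x\in X$, almost every $y\in Y$ is adjacent to the next element $x'$ of $X$ and exceeds $x'$, and so is assigned to a vertex larger than $x$. Hence almost every $y$ is assigned, and the set $Y_x$ of vertices assigned to $x$ is finite.
\end{proof}

\subsection{Upper density of monochromatic trees}\label{sec:half}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
By adding edges we may assume that $T$ is a tree. If it is locally finite, apply Theorem~\ref{thm:lf} with $k=r=2$. Otherwise some vertex has legs of length one.

For each color $c$, consider the sets $C$ such that every vertex of $C$ has infinitely many $c$-neighbors in $C$. Their union $C_c$ is again such a set. By Lemma~\ref{lem:absorb}(ii), it suffices to find a color $c$ and a vertex $v\in C_c$ with $\ud(N_c(v)\cap C_c)\ge1/2$.

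The complement of $C_\red\cup C_\blue$ contains no infinite monochromatic clique, so it is finite. We may therefore assume that $\ud(C_\red)\ge1/2$. A vertex of finite blue degree is joined in red to almost all of $C_\red$, so it belongs to $C_\red$ and we can take it as $v$. If there is no such vertex, then $C_\blue=\N$, and any vertex of finite red degree will do. If there is none of these either, then $C_\red=C_\blue=\N$, and every vertex works in one of the two colors.
\end{proof}

\subsection{Ramsey-cofinite forests}\label{sec:cofinite}

We first translate the hypotheses of Theorem~\ref{thm:cofinite}(i) into the structures that we will use for absorbing.

\begin{fact}\label{fact:leaves}
A strongly contracting forest has infinitely many isolated vertices, or has vertices with arbitrarily many leaves.
\end{fact}

\begin{proof}
Let $A$ be independent with $|N(A)|\le m$. Two vertices of a forest have at most one common neighbor, so at most $\binom m2$ vertices of $A$ have degree two or more. Each of the others is isolated or is a leaf of one of the vertices of $N(A)$. Now let $|A|\to\infty$.
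\end{proof}

\begin{lemma}\label{lem:types}
Let $T$ be as in Theorem~\ref{thm:cofinite}(i). Then $T$ is a spanning subgraph of a tree that has a ray, or has a vertex $t$ with legs of length two for which one of the following holds:
\begin{enumerate}[(a)]
\item $t$ has legs of length three;
\item some vertex $t'\ne t$ has infinite degree;
\item for every $m$, infinitely many neighbors of $t$ have degree at least $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $T$ has infinitely many components, join them along a ray. So assume that $T$ has finitely many components and no ray. The listed properties survive the addition of edges, so it is enough to find $t$ in $T$ itself.

As $T$ has no finite dominating set, some component has infinitely many vertices of degree at least two. These induce a connected graph, so by K\"onig's lemma one of them, $t$, is adjacent to infinitely many of the others. Thus $t$ has legs of length two.

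Suppose that (a), (b) and (c) all fail. By the failure of (b) and K\"onig's lemma, every component of $T-t$ is finite. By the failure of (a), almost all of these components lie within distance two of $t$. So almost every vertex is within distance two of $t$, and is either a neighbor of $t$ or a leaf. By the failure of (b) and (c), the vertices other than $t$ therefore have bounded degree. Fact~\ref{fact:leaves} now shows that $t$ has infinitely many leaves. Hence $T\in\CT^*$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cofinite}(i)]
Fix a red/blue coloring of $K_\N$.

\smallskip\noindent
\textbf{Case 1} (Infinitely many vertices have finite degree in one color, say red.)
These vertices contain an infinite blue clique $K$. Let $Y=\N\setminus K$, and choose $X\subseteq K$ with both $X$ and $K\setminus X$ infinite. By Fact~\ref{fact:leaves}, we can cover almost all of $Y$ in one of the following ways.
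\begin{itemize}
\item If $T$ has infinitely many isolated vertices, map some of them onto $Y$, keeping infinitely many back.
\item If a vertex $s$ has infinitely many leaves, map $s$ to some $x\in X$, and map some of its leaves onto $N_\blue(x)\cap Y$, keeping infinitely many back.
\item Otherwise, for each $m$ there are infinitely many vertices with at least $m$ leaves. Apply Lemma~\ref{lem:stars} to the blue graph. Choose distinct vertices $s_x$, for $x\in X$, such that $s_x$ has at least $|Y_x|+2$ leaves. Map $s_x$ to $x$, and map $|Y_x|$ of its leaves onto $Y_x$.
\end{itemize}
Infinitely many vertices remain in both $T$ and $K$. Any bijection between them completes a cofinite blue copy of $T$.

\smallskip
Outside Case 1, we delete finitely many vertices and assume that \emph{every vertex has infinite degree in both colors}. We also replace $T$ by the tree given by Lemma~\ref{lem:types}.

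\smallskip\noindent
\textbf{Case 2} ($T$ has a ray.)
If the blue graph is infinitely connected, apply Lemma~\ref{lem:absorb}(i). If not, then after deleting finitely many vertices we can split the rest into two non-empty sets with only red edges between them. Both sets are infinite, since blue degrees are infinite. So these red edges form an infinitely connected graph, and Lemma~\ref{lem:absorb}(i) applies to it.

\smallskip\noindent
\textbf{Case 3} ($T$ has a vertex $t$ as in Lemma~\ref{lem:types}.)
Fix a vertex $v$, and put $B=N_\blue(v)$ and $R=N_\red(v)$. Let $B'$ consist of the vertices of $B$ joined in blue to almost all of $R$. Let $R'$ consist of the vertices of $R$ joined in red to almost all of $B$.

Every vertex of $B\cup(R\setminus R')$ is $2$-linked to $v$ in blue. So if $R'$ is finite, Lemma~\ref{lem:absorb}(ii) finishes the proof. By symmetry we may assume that both $R'$ and $B'$ are infinite. We treat the alternatives of Lemma~\ref{lem:types} in turn.

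\smallskip
(a) Each $u\in R'$ has infinitely many blue neighbors $y\in R$, and any given $x\in B'$ is joined in blue to almost all of them. This gives infinitely many internally disjoint blue paths $vxyu$. So all vertices other than $v$ are $3$-linked to $v$ in blue, and Lemma~\ref{lem:absorb}(ii) applies.

\smallskip
(b) Call a monochromatic path from $v$ to $z$ \emph{good} if almost every vertex is joined to $v$ or $z$ in the color of the path. We claim that there are good paths of every positive length.

For $x\in B'$, the edge $vx$ is good. If some $y\in R'$ has a red neighbor $y'\in R$, then $vy'y$ is a good red path. If not, every $y\in R'$ is joined in blue to the rest of $R$, so $vxy$ is a good blue path for any $x\in B'$ and any blue neighbor $y\in R'$ of $x$. This settles lengths one and two. Next, the end $z$ of a good blue path is joined in blue to almost all of $R$. Pick a new vertex $x\in B'$ and a new common blue neighbor $y\in R$ of $z$ and $x$. Appending $y$ and then $x$ gives a good path with two more edges. The same works for red with $R'$ and $B$, which proves the claim.

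Start by mapping the path from $t$ to $t'$ onto a good path from $v$ to some $z$, and work in the color of that path. Any neighbor of $v$ or $z$ can be absorbed by mapping a free neighbor of $t$ or $t'$, respectively, to it.

\smallskip
(c) We work in blue. Choose an infinite set $X\subseteq B'$ such that every vertex has infinitely many blue neighbors outside $X$. (Including each vertex of $B'$ independently with probability $1/2$ gives such a set almost surely.) Apply Lemma~\ref{lem:stars} with $Y=R$. Start by mapping $t$ to $v$, and avoid $X$ in all growing steps.

A vertex of $B\setminus X$ is absorbed by mapping a free neighbor of $t$ to it. To absorb an unused vertex of $\{x\}\cup Y_x$, where $x\in X$, take a free neighbor $s$ of $t$ of degree greater than $|Y_x|$. Map $s$ to $x$, and map some of its free neighbors onto the unused part of $Y_x$. This is the only kind of step that uses $x$, and it leaves no vertex of $\{x\}\cup Y_x$ unused, so $x$ is available when it is needed. The resulting copy covers the cofinite set $B\cup\bigcup_{x\in X}Y_x$.
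\end{proof}

\section{Conclusion and open problems}\label{sec:end}

\subsection{The best constant for two colors}

The main classes in Section~\ref{sec:chromatic} are defined on all of $\N$, not only inside $W_j$. So once $k-1$ of them share a color, we can discard all the others, and this gives the lower bound in Theorem~\ref{thm:sharp}. For the upper bound we adapt a coloring of Lambie-Hanson, which appears in \cite{CDM} for a different purpose.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $s=\max\{k,2k-4\}$. For the lower bound, we cover almost all of $\N$ by at most $s$ monochromatic copies of $G$. Run the construction of Section~\ref{sec:chromatic} with $r=2$, so that $W_{j+1}=W_j\setminus Z_j$ whenever $W_j$ is infinite. If $W_{2k-4}$ is finite, then at most $2k-4$ main classes cover almost all of $\N$, and Lemma~\ref{lem:greedy} applies to each. Otherwise $Z_0,\dots,Z_{2k-4}$ are all main classes, and $k-1$ of them have the same color, say red. Let their indices be $j_1>\dots>j_{k-1}$, and put
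\[
U_i=\N\setminus(Z_{j_i}\cup\dots\cup Z_{j_{k-1}})\quad\text{for }1\le i<k,\qquad U_k=\N.
\]
The set $U_i$ lies in the blue class of $\CU_{j_i}$, and $U_{i+1}\supseteq W_{j_i}\in\CU_{j_i}$. So $U_i\to_\blue U_{i+1}$ by \eqref{eq:arrow}. By Lemma~\ref{lem:greedy}, each of the $k$ sets $U_1,Z_{j_1},\dots,Z_{j_{k-1}}$ is finite or covered by a monochromatic copy of $G$. Their union is $\N$.

For the upper bound, let $G$ have parts $V_i=\{i\}\times\N$ for $1\le i\le k$, and join $(i,m)$ to $(j,n)$ when $i<j$ and $m\le n^2$. This graph is one-way $k$-locally finite. Split $\N$ into $s$ \emph{blocks}, the residue classes modulo $s$. If $k\le3$, label one block red and $k-1$ blue. If $k\ge4$, label $k-2$ blocks with each color. An edge between different blocks with the same label gets the opposite color. Every other edge gets the label of the block containing its smaller end.

Identify $G$ with a copy of color $c$. Call a block \emph{native} if its label is $c$, and \emph{foreign} otherwise. There are at most $k-1$ foreign blocks, and at most $k-2$ unless there is just one native block. For $j\geq 2$, choose a block $P_j$ containing infinitely many vertices of $V_j$. Each vertex of $V_i$ then has infinitely many $c$-neighbors in $P_j$ for every $j>i$. But a vertex in a foreign block has infinitely many $c$-neighbors only in the other foreign blocks. So if $V_i$ meets a foreign block, then that block and $P_{i+1},\dots,P_k$ are $k-i+1$ distinct foreign blocks.

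It follows that $V_1$ meets only native blocks. If there are several native blocks, it also follows that $P_2$ is native, and then $V_1\subseteq P_2$, because no edge of color $c$ joins two native blocks. In either case $V_1$ lies in one native block $P$. Every vertex outside $V_1$ has a neighbor in $V_1$, and so lies in $P$ or in a foreign block. If $(j,n)$ lies in a foreign block, then its $n^2$ neighbors in $V_1$ are all smaller than it. So the vertices of $G$ outside $P$ have density zero, and $\ud(V(G))\le1/s$.
\end{proof}

\subsection{Open problems}

The extremal graph above has vertices of infinite degree, and the argument is specific to two colors. This leaves two questions.

\begin{problem}
For $k\geq 3$, what is the infimum of $\Rd(G)$ over all infinite, locally finite, $k$-colorable graphs $G$?
\end{problem}

\begin{problem}
For $k,r\ge3$, what is the best constant in Theorem~\ref{thm:lf}?
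\end{problem}

\end{document}
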